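# Dynamics of strongly coupled modified Rössler oscillators: nonisochronicity and exponentially many oscillation death states on every connected network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two oscillation death states have been observed numerically in a pair of Rössler oscillators with amplitude-dependent frequency (nonisochronicity), each in a bounded window of coupling. In this paper, the same oscillators are studied analytically on an arbitrary connected network of $N$ nodes. For any nonzero nonisochronicity and all sufficiently strong coupling, we construct $2^N-2$ inhomogeneous fixed points, one for each nonconstant pattern of signs. Their stability is governed by a single number that depends on the network and the pattern, but on none of the oscillator parameters. We prove that every pattern in which one sign occupies at most $2/7$ of the nodes is stable, whatever the topology. Hence every connected network with $N\ge4$ has stable death states at arbitrarily strong coupling, and their number exceeds $1.81^N$ for large $N$. On complete graphs the exact critical fraction is $0.289\ldots$, so $2/7=0.2857\ldots$ is nearly optimal. For bounded-degree and mean-field networks, a coupling threshold independent of $N$ suffices for $1.81^N$ stable states.

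> Strong diffusive coupling is usually expected to synchronize identical oscillators. We show that in nonisochronous Rössler oscillators it also creates an exponentially large collection of stable steady patterns. In such a pattern the nodes rest at different amplitudes, so they respond to perturbations at different frequencies. The coupling turns this self-generated mismatch into damping. If the pattern is sufficiently unbalanced, the damping overcomes the intrinsic instability on every connected network.

## I. Introduction

Oscillation death (OD) is the suppression of oscillations in a coupled system through the appearance of stable inhomogeneous steady states [1,2]. In rings of Stuart–Landau oscillators with symmetry-breaking coupling, it produces chimera death [3] and multicluster patterns [4]. The stability boundaries of the latter were described by a mean-field approximation and a correction to it [4]. Nonisochronicity, the dependence of frequency on amplitude, changes the structure of such patterns [5].

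Large families of stable steady states are well understood for weakly coupled bistable units, where they continue from the uncoupled limit [6,7]. In reaction–diffusion–ODE systems, stable patterns have been constructed by letting a nondiffusing variable jump between branches of its nullcline [8]. It is also classical that a prescribed frequency mismatch, combined with diffusive coupling, can quench oscillations [9,10].

The Rössler oscillator with a nonisochronicity term has been used to study chimera states in global and star networks [11,12]. Its fixed points and attractors were investigated by Ramya, Gopal, Suresh and Chandrasekar [13]. At their parameter values, all three fixed points of a single oscillator are unstable. For two coupled oscillators they nevertheless found numerically two OD states, in the coupling windows $(0.225,0.521]$ and $(0.341,0.653]$. They left open how nonisochronicity interacts with the topology of larger networks. We know of no rigorous result on the number or stability of OD states in such networks.

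In this paper, we answer that question for steady states at strong coupling. The results hold for all positive Rössler parameters and any nonzero nonisochronicity. They show that OD persists for arbitrarily large coupling as soon as $N\ge4$, with exponentially many states on every connected network. As in Ref. [8], the patterns use different parts of a nullcline. Here those parts are separated by a pole, and the states move to infinity as the coupling grows. The damping is of the type found in Refs. [9,10], but the oscillators are identical and the pattern itself supplies the mismatch.

In Sec. II, we introduce the model and construct the fixed points. In Sec. III, we derive their stability criterion. In Sec. IV, we prove the topology-independent bound $2/7$. In Sec. V, we count the stable states in different networks and examine the sharpness of the bound. Section VI contains the conclusions. All results are analytical.

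## II. Mathematical model and fixed point analysis

We consider $N\ge2$ modified Rössler oscillators,

$$
\begin{aligned}
\dot x_i&=-\omega_0\big(1-\alpha(x_i^2+y_i^2)\big)y_i-z_i-\varepsilon(Lx)_i,\\
\dot y_i&=\omega_0\big(1-\alpha(x_i^2+y_i^2)\big)x_i+ay_i,\\
\dot z_i&=b+(x_i-c)z_i ,
\end{aligned}\tag{1}
$$

where $a,b,c,\omega_0,\varepsilon>0$ and $\alpha$ is the nonisochronicity parameter. The Laplacian is $(Lx)_i=\sum_jA_{ij}(x_i-x_j)$, with weights $A_{ij}=A_{ji}\ge0$, $A_{ii}=0$ and degrees $d_i=\sum_jA_{ij}$. The network is assumed connected. The case $N=2$ is the system of Ref. [13].

Rescaling $x,y$ by $\omega_0$, $z$ by $\omega_0^2$ and time by $1/\omega_0$ preserves the form of Eq. (1) and the signs of its parameters. We therefore set $\omega_0=1$. The region in which all $z_i>0$ is forward invariant.

A fixed point is called *stable* if all eigenvalues of its Jacobian have negative real part. It is called *unstable* if some eigenvalue has positive real part.

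At a fixed point, put

$$
\gamma_i=2\alpha x_iy_i-a,\qquad k_i=c-x_i,\qquad
w_i=(\alpha x_i^2+3\alpha y_i^2-1)(3\alpha x_i^2+\alpha y_i^2-1).
$$

Let $(\xi_i,\eta_i,\zeta_i)e^{st}$ be a perturbation, with $s$ different from all $-\gamma_i$ and $-k_i$. The last two linearized equations give

$$
\eta_i=\frac{1-3\alpha x_i^2-\alpha y_i^2}{s+\gamma_i}\,\xi_i,\qquad \zeta_i=\frac{z_i}{s+k_i}\,\xi_i .
$$

Thus $s$ is an eigenvalue exactly when $M(s)\xi=0$ for some $\xi\neq0$, where

$$
M(s)=\varepsilon L+\operatorname{diag}Z_i(s),\qquad
Z_i(s)=s-a-\gamma_i+\frac{w_i}{s+\gamma_i}+\frac{z_i}{s+k_i}.\tag{2}
$$

Without nonisochronicity, strong coupling excludes OD.

**Proposition 1.** *Let $\alpha=0$ and $\varepsilon\lambda_{\max}(L)>1/a$. Then every fixed point with all $z_i>0$ is unstable.*

*Proof.* Here $\gamma_i=-a$, $w_i=1$ and $k_i=b/z_i>0$. So $M(s)$ is real, symmetric and continuous for $0\le s<a$. Its largest eigenvalue is at least $\varepsilon\lambda_{\max}(L)-1/a>0$ at $s=0$, and tends to $-\infty$ as $s\uparrow a$. Hence $M(s)$ is singular for some $s\in(0,a)$. ∎

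From now on $\alpha\ne0$. For small $x\ne0$, the equation $\dot y=0$ has two roots. One tends to zero with $x$, and the other is

$$
Y(x)=\frac{a+\sqrt{a^2+4\alpha x^2(1-\alpha x^2)}}{2\alpha x}=\frac{a}{\alpha x}\big(1+O(x^2)\big).\tag{3}
$$

On this branch $1-\alpha(x^2+Y^2)=-aY/x$. Therefore $y_i=Y(x_i)$ and $z_i=b/(c-x_i)$ define a fixed point exactly when

$$
\varepsilon(Lx)_i=f(x_i),\qquad f(x)=\frac{aY(x)^2}{x}-\frac{b}{c-x}.\tag{4}
$$

The function $x^3f(x)$ is analytic near zero and equals $a^3/\alpha^2+O(x^2)$. Fix $x_0\in(0,c/2)$ so small that, for $0<|x|<x_0$, the root $Y(x)$ is real, $f'(x)<0$, and $\frac12\le\alpha^2x^3f(x)/a^3\le2$.

We introduce the scaling

$$
x_i=\delta u_i,\qquad \delta=\Big(\frac{a^3}{\alpha^2\varepsilon}\Big)^{1/4},\qquad \theta=\varepsilon^{-1/2}.
$$

Equation (4) becomes

$$
(Lu)_i=F(u_i),\qquad F(u)=\frac{f(\delta u)}{\varepsilon\delta}=u^{-3}\big(1+O(\theta u^2)\big).\tag{5}
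$$

A *pattern* is a nonconstant vector $\sigma\in\{-1,1\}^N$. For a pattern, define

$$
(L_\sigma v)_i=d_iv_i-\sum_{j:\,\sigma_j=\sigma_i}A_{ij}v_j .
$$

To obtain estimates independent of $N$, we use the following condition, with constants $\Delta$ and $T$.

**(H)** All $d_i\le\Delta$, and there is a vector $\tau\in[0,T]^N$ with $(L_\sigma\tau)_i\ge1$ for all $i$.

Every pattern on a connected network satisfies (H) for some $\Delta$ and $T$. Indeed, $L_\sigma$ consists of two proper principal blocks of $L$. It is therefore positive definite with nonpositive off-diagonal entries, so its inverse is entrywise nonnegative. We may take $\tau=L_\sigma^{-1}\mathbf 1$.

**Theorem 1.** *Assume (H), put $V=2+2T$, and let $\varepsilon$ be so large that $\delta V<x_0$. Then Eq. (4) has exactly one solution with $0<\sigma_ix_i<x_0$ for all $i$. It satisfies*

$$
(4\Delta V)^{-1/3}\le|u_i|\le V.\tag{6}
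$$

*For a fixed network, $u$ converges as $\varepsilon\to\infty$ to the unique solution $u^\sigma$ of*

$$
(Lu)_i=u_i^{-3},\qquad \operatorname{sgn}u_i=\sigma_i.\tag{7}
$$

We denote the corresponding fixed point by $E_\sigma$. Its coordinates $x_i$ are of order $\varepsilon^{-1/4}$, its coordinates $y_i$ are of order $\varepsilon^{1/4}$, and $z_i\to b/c$.

*Proof.* Let $G$ be a primitive of $F$ on each of the intervals $[-V,0)$ and $(0,V]$. Since $-G(u)\to+\infty$ as $u\to0$, the function

$$
\tfrac12u^{\mathsf T}Lu-\sum_iG(u_i)
$$

attains its minimum on the set $0<\sigma_iu_i\le V$. At a minimizer,

$$
\sigma_i\big[(Lu)_i-F(u_i)\big]\le0,
$$

with equality whenever $|u_i|<V$. Writing $v_i=|u_i|$, we obtain

$$
(L_\sigma v)_i\le\sigma_i(Lu)_i\le2v_i^{-3}.
$$

Suppose that the maximum of $v-2\tau$ exceeds $1$ and is attained at node $i$. Then $v_i>1$, so $(L_\sigma v)_i<2$. But at a positive maximum $(L_\sigma(v-2\tau))_i\ge0$, which gives $(L_\sigma v)_i\ge2$. This contradiction shows that $v_i\le1+2T<V$ for all $i$. Hence Eq. (5) holds. The lower bound in Eq. (6) follows from $\frac12v_i^{-3}\le|(Lu)_i|\le2\Delta V$.

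If $x$ and $x'$ are two solutions with the stated signs and bounds, then

$$
0\le\varepsilon(x-x')^{\mathsf T}L(x-x')=\sum_i\big(f(x_i)-f(x_i')\big)(x_i-x_i').
$$

Since $f$ is strictly decreasing on each side of zero, $x=x'$. The same argument gives uniqueness for Eq. (7). Finally, by Eqs. (5) and (6), every sequence of solutions with $\varepsilon\to\infty$ has a subsequence converging to a solution of Eq. (7). This proves existence of $u^\sigma$ and convergence to it. ∎

## III. Stability of the fixed points and the influence of nonisochronicity and coupling

Throughout the analysis of $E_\sigma$, the constants in $O(\cdot)$ depend only on $a,b,c,\alpha,\Delta,T$, unless stated otherwise. Put $q_i=u_i^{-4}$. By Eq. (6), these numbers are bounded above and bounded away from zero. For large $\varepsilon$, Eq. (3) gives

$$
\gamma_i=a+O(\theta),\qquad w_i=3a\varepsilon q_i\big(1+O(\theta)\big),\qquad \frac c2\le k_i\le\frac{3c}2,\qquad 0<z_i\le\frac{2b}c.\tag{8}
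$$

Thus node $i$ responds at a frequency close to $(3a\varepsilon q_i)^{1/2}$, which depends on its amplitude.

Let $s=\kappa+\mathrm i\nu$ be an eigenvalue with $M(s)\xi=0$ and $\sum_i|\xi_i|^2=1$. We write

$$
\langle\psi\rangle=\sum_i\psi_i|\xi_i|^2,\qquad
\mathcal D=\varepsilon\,\xi^*L\xi,\qquad
\rho_{ij}=\tfrac12\big(|\xi_i|^2+|\xi_j|^2\big).
$$

Products and powers of vectors inside $\langle\cdot\rangle$ are taken componentwise. The quantity $\mathcal D$ is the dissipation in the links.

The real and imaginary parts of $\xi^*M(s)\xi=0$ are

$$
\mathcal D+\kappa+\Big\langle\frac{w(\kappa+\gamma)}{|s+\gamma|^2}\Big\rangle+\Big\langle\frac{z(\kappa+k)}{|s+k|^2}\Big\rangle=a+\langle\gamma\rangle,\tag{9}
$$

$$
\nu\left[1-\Big\langle\frac{w}{|s+\gamma|^2}\Big\rangle-\Big\langle\frac{z}{|s+k|^2}\Big\rangle\right]=0.\tag{10}
$$

Suppose that $\nu\ne0$ and $1/|s|=O(\theta)$. Then Eq. (10) gives $\langle w/|s+\gamma|^2\rangle=1+O(\theta^2)$. Combining Eqs. (8)–(10), we obtain

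$$
2\kappa=a-\mathcal D+O(\theta).\tag{11}
$$

Stability therefore requires the dissipation to exceed $a$. The following lemma bounds it from below.

**Lemma 1.** *Let $\varepsilon$ be large, and suppose that $E_\sigma$ has an eigenvalue with $\kappa\ge0$. Then $\mathcal D\le a+O(\theta)$. Moreover, for every real vector $\varphi$,*

$$
3a\langle q\rangle\Big\langle\varphi\Big(1-\frac q{\langle q\rangle}\Big)\Big\rangle^2\le\mathcal D\,\mathcal E(\varphi)+O(\theta),\qquad
\mathcal E(\varphi)=\sum_{i<j}A_{ij}\rho_{ij}(\varphi_i-\varphi_j)^2 .\tag{12}
$$

*The error in Eq. (12) also depends on a bound for $\max_i|\varphi_i|$.*

*Proof.* The poles $-\gamma_i$ and $-k_i$ are negative, so Eq. (2) applies. All four terms on the left of Eq. (9) are nonnegative, and hence each is at most $3a$.

In particular $\kappa\le3a$. Since the $w_i$ are of order $\varepsilon$, the bound on the third term then forces $\nu^2\ge C\varepsilon$ for a constant $C>0$. Thus Eq. (11) holds and gives $\mathcal D\le a+O(\theta)$.

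We also have $|s+\gamma_i|^2=\nu^2(1+O(\theta^2))$. Equations (8) and (10) now yield

$$
\nu^2=3a\varepsilon\langle q\rangle\big(1+O(\theta)\big),\qquad
\operatorname{Im}Z_i(s)=\nu\Big(1-\frac{q_i}{\langle q\rangle}+O(\theta)\Big).\tag{13}
$$

Multiply the $i$th component of $M(s)\xi=0$ by $\varphi_i\bar\xi_i$, sum over $i$, and take imaginary parts. This gives

$$
\langle\varphi\operatorname{Im}Z\rangle=\varepsilon\sum_{i<j}A_{ij}(\varphi_i-\varphi_j)\operatorname{Im}(\bar\xi_i\xi_j).
$$

Now

$$
|\operatorname{Im}(\bar\xi_i\xi_j)|\le\min(|\xi_i|,|\xi_j|)\,|\xi_i-\xi_j|\le\rho_{ij}^{1/2}|\xi_i-\xi_j| .
$$

By the Cauchy–Schwarz inequality, $\langle\varphi\operatorname{Im}Z\rangle^2\le\varepsilon\,\mathcal D\,\mathcal E(\varphi)$. Inserting Eq. (13) and dividing by $\varepsilon$ proves Eq. (12). ∎

The use of a test vector $\varphi$ is an adaptation of the Dirichlet principle for electrical networks [14].

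For a pattern $\sigma$, let $q^\sigma_i=(u_i^\sigma)^{-4}$, and let $L^+$ be the pseudoinverse of $L$. Define

$$
\Gamma_\sigma=\frac{3\,(q^\sigma)^{\mathsf T}L^+q^\sigma}{\sum_iq_i^\sigma}.\tag{14}
$$

This number depends only on the network and the pattern.

**Theorem 2.** *Fix a connected network and a pattern $\sigma$. For all sufficiently large $\varepsilon$, the state $E_\sigma$ is stable if $\Gamma_\sigma>1$ and unstable if $\Gamma_\sigma<1$. In either case, it has a complex pair of eigenvalues whose real part tends to $a(1-\Gamma_\sigma)/2$.*

*Proof.* Put $\bar q=N^{-1}\sum_iq_i^\sigma$ and $R=(q^\sigma)^{\mathsf T}L^+q^\sigma$, so that $\Gamma_\sigma=3R/(N\bar q)$.

Let $\Gamma_\sigma>1$, and suppose that eigenvalues with $\kappa\ge0$ exist along a sequence $\varepsilon\to\infty$. Since $\mathcal D$ is bounded, $\xi^*L\xi\to0$. Connectedness then gives $|\xi_i|^2\to1/N$.

Choose $\varphi=-L^+q^\sigma$. Then

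$$
\mathcal E(\varphi)\to\frac RN,\qquad \Big\langle\varphi\Big(1-\frac q{\langle q\rangle}\Big)\Big\rangle\to\frac{R}{N\bar q}.
$$

Equation (12) gives $\liminf\mathcal D\ge a\Gamma_\sigma>a$. This contradicts Lemma 1, so $E_\sigma$ is stable.

To construct the complex pair, for any value of $\Gamma_\sigma$, set $s=S/\theta$ and $\xi=\mathbf 1+\theta\chi$, with $\sum_i\chi_i=0$. The eigenvalue equation becomes

$$
(L\chi)_i+\theta Z_i(S/\theta)\,(1+\theta\chi_i)=0.
$$

As $\theta\to0$, the left side converges to $(L\chi)_i+S+3aq_i^\sigma/S$. The convergence is locally uniform for $S\ne0$, together with derivatives. The limiting system has the solution

$$
S_0=\mathrm i\sqrt{3a\bar q},\qquad \chi_0=-\frac{3a}{S_0}L^+q^\sigma .
$$

Its linearization there is

$$
(S',\chi')\mapsto L\chi'+S'(\mathbf 1+q^\sigma/\bar q).
$$

This map is invertible, because $L$ is invertible on vectors of zero sum and the components of $\mathbf 1+q^\sigma/\bar q$ sum to $2N$. The implicit function theorem gives solutions $(S,\chi)\to(S_0,\chi_0)$. After normalizing $\xi$,

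$$
\mathcal D\to\frac{\chi_0^*L\chi_0}{N}=\frac{3aR}{N\bar q}=a\Gamma_\sigma .
$$

Equation (11) applies and gives $2\kappa\to a(1-\Gamma_\sigma)$. In particular, $E_\sigma$ is unstable when $\Gamma_\sigma<1$. ∎

Next, we show that no other stable fixed points with positive $z_i$ reach large amplitude.

**Proposition 2.** *Fix a connected network. There is a constant $B$ such that, for all sufficiently large $\varepsilon$, every stable fixed point with all $z_i>0$ either is one of the $E_\sigma$ or has all coordinates bounded by $B$.*

*Proof.* Otherwise there is an unbounded sequence of such stable fixed points, with $\varepsilon\to\infty$, none of which is an $E_\sigma$.

The equation $\dot y_i=0$ is quadratic in $y_i$. Nonnegativity of its discriminant bounds $x_i$, and $y_i$ is bounded whenever $x_i$ stays away from zero.

The $z_i$ are also bounded. If $x_i\le c/2$, then $z_i\le2b/c$. For the remaining nodes, sum the equations $\dot x_i=0$ over $I=\{i:x_i>c/2\}$. Since $\sum_{i\in I}(Lx)_i\ge0$ and these $y_i$ are bounded, $\sum_{i\in I}z_i$ is bounded above.

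Pass to a subsequence on which $x\to x^*$ and each $y_i$ either is bounded or satisfies $|y_i|\to\infty$. At least one node is of the second kind. Such nodes have $x_i^*=0$ and eventually $y_i=Y(x_i)$. At every other node, $\varepsilon(Lx)_i$ is bounded, so $(Lx^*)_i=0$. Hence $(x^*)^{\mathsf T}Lx^*=0$, and connectedness gives $x^*=0$.

Suppose that some node has bounded $y_i$. At such nodes $y_i\to0$, $\gamma_i\to-a$ and $w_i\to1$, so $Z_i(a/2)$ is bounded. At the unbounded nodes $\gamma_i\to a$ and $Z_i(a/2)\to+\infty$.

It follows that $M(a/2)$ is eventually positive definite. Indeed, unit vectors $v$ with $v^{\mathsf T}M(a/2)v\le0$ would satisfy $v^{\mathsf T}Lv\to0$. They would then have $v_i^2\to1/N$, which is incompatible with a diverging $Z_i(a/2)$.

Let $s_1$ be the smallest positive pole of $M$, so that $s_1\to a$. As $s\uparrow s_1$, a diagonal entry of $M(s)$ tends to $-\infty$. Therefore $M(s)$ is singular somewhere in $(a/2,s_1)$, contradicting stability.

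Thus all nodes lie on the branch (3), with $0<|x_i|<x_0$. Summing Eq. (4) gives $\sum_if(x_i)=0$, so both signs occur. By the uniqueness in Theorem 1, the fixed point is an $E_\sigma$, a contradiction. ∎

## IV. Oscillation death in networks of arbitrary topology

Evaluating $\Gamma_\sigma$ requires solving Eq. (7). We now give a sufficient condition for stability that involves only counting signs.

**Theorem 3.** *Assume (H). Suppose that the nodes are partitioned into cells, each of at least two nodes, such that:*

1. *the Laplacian of the subnetwork induced by each cell has second smallest eigenvalue at least $\lambda>0$;*
2. *one fixed sign occupies at most $2/7$ of the nodes of every cell.*

*Then $E_\sigma$ is stable for all $\varepsilon\ge\varepsilon_0$, where $\varepsilon_0$ depends only on $a,b,c,\alpha,\Delta,T$ and $\lambda$.*

The whole network may be taken as a single cell. The proof uses one elementary inequality.

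**Lemma 2.** *For $t\ne0$, let $\phi(t)=\max(t,-1)$ and*

$$
g(t)=\tfrac65\,\phi(t)(1-t^{-4})-\tfrac9{25}\,\phi(t)\,t^{-3}+\tfrac{26}{15}\,t^{-3}+\tfrac13(t^{-4}-1).
$$

*Then $g(t)\ge1.31$ for $t>0$, and $g(t)\ge-2.1$ for $t<0$.*

*Proof.* Put $h=1/|t|$. Primes denote derivatives with respect to $h$.

For $t>0$,

$$
g=\frac6{5h}-\frac9{25}h^2+\frac8{15}h^3+\frac{h^4-1}3,\qquad
g''=\frac{2.4}{h^3}-0.72+3.2h+4h^2 .
$$

We have $g''>2$: use the term $2.4/h^3$ when $h\le0.9$, and the term $3.2h$ when $h\ge0.9$. At $h=0.9$, we have $g=1.3159$ and $|g'|<0.14$. Hence $g\ge1.3159-0.14^2/4>1.31$.

For $t\le-1$, we have $h\le1$ and

$$
g=\frac{23}{15}(h^4-1)-\frac{157}{75}h^3,\qquad g'=h^2\Big(\frac{92}{15}h-\frac{157}{25}\Big)<0 .
$$

So $g$ is at least its value at $h=1$, which is $-157/75>-2.1$.

For $-1\le t<0$, we have $h\ge1$ and

$$
g=-\frac6{5h}-\frac9{25}h^2-\frac8{15}h^3+\frac{h^4-1}3=-\frac{157}{75}+(h-1)W(h),
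$$

where

$$
W(h)=\frac6{5h}-\frac{14}{25}(h+1)-\frac{h^2}5+\frac{h^3}3 .
$$

On $h\ge1$, we have $W''=2.4/h^3-0.4+2h\ge1.6$. Also $W(4/3)>0.027$ and $|W'(4/3)|<0.01$. Thus $W\ge0.027-0.01^2/3.2>0$, and again $g\ge-157/75$. ∎

*Proof of Theorem 3.* Suppose that there is an eigenvalue with $\kappa\ge0$. By Lemma 1, $\xi^*L\xi=O(\theta^2)$. Constants in this proof may also depend on $\lambda$.

We use only Lemma 1, the bounds (6), and the relation $(Lu)_i=u_i^{-3}+O(\theta)$. All three are unchanged by $u\mapsto-u$. We may therefore assume that the sign in condition 2 is negative.

*First, the negative nodes have small total weight.* Let $\hat\xi$ be obtained by replacing $\xi$ with its mean on each cell. Condition 1 gives

$$
\|\xi-\hat\xi\|^2\le\frac{\xi^*L\xi}{\lambda}=O(\theta^2).
$$

Condition 2 gives $\sum_{u_i<0}|\hat\xi_i|^2\le\frac27\|\hat\xi\|^2\le\frac27$. Consequently,

$$
p:=\sum_{u_i<0}|\xi_i|^2\le\frac27+O(\theta).\tag{15}
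$$

*Next, we sum by parts with the weights $|\xi_i|^2$.* For any real vector $\psi$ with entries $O(1)$,

$$
\sum_{i<j}A_{ij}\rho_{ij}(\psi_i-\psi_j)(u_i-u_j)
=\langle\psi\,Lu\rangle+\frac12\sum_{i,j}A_{ij}\psi_i(u_i-u_j)\big(|\xi_j|^2-|\xi_i|^2\big).
$$

The last sum is $O(\theta)$, because the Cauchy–Schwarz inequality gives

$$
\sum_{i<j}A_{ij}\big||\xi_i|^2-|\xi_j|^2\big|\le(2\Delta)^{1/2}(\xi^*L\xi)^{1/2}.
$$

Hence

$$
\sum_{i<j}A_{ij}\rho_{ij}(\psi_i-\psi_j)(u_i-u_j)=\langle\psi\,u^{-3}\rangle+O(\theta).\tag{16}
$$

Put $r=\langle q\rangle^{1/4}$ and $t_i=ru_i$. The number $r$ is bounded above and bounded away from zero. The definition of $r$ and Eq. (16) with $\psi=\mathbf 1$ give

$$
\langle t^{-4}\rangle=1,\qquad\langle t^{-3}\rangle=O(\theta).\tag{17}
$$

*We now choose the test vector.* Let $\varphi_i=\phi(t_i)$, and set

$$
P=\langle\varphi(1-t^{-4})\rangle,\qquad Q=\langle\varphi\,t^{-3}\rangle .
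$$

Since $\phi$ is nondecreasing and has Lipschitz constant one,

$$
(\varphi_i-\varphi_j)^2\le r(\varphi_i-\varphi_j)(u_i-u_j).
$$

Equation (16) with $\psi=\varphi$ therefore gives $\mathcal E(\varphi)\le r^4Q+O(\theta)$. The left side of Eq. (12) equals $3ar^4P^2$, and $\mathcal D\le a+O(\theta)$. Thus

$$
3P^2\le Q+O(\theta).\tag{18}
$$

*Finally, we estimate $\langle g(t)\rangle$ in two ways.* Equations (17) and (18) give

$$
\langle g(t)\rangle=\tfrac65P-\tfrac9{25}Q+O(\theta)\le\tfrac65P-\tfrac{27}{25}P^2+O(\theta)\le\tfrac13+O(\theta).
$$

On the other hand, Lemma 2 and Eq. (15) give

$$
\langle g(t)\rangle\ge1.31(1-p)-2.1p\ge\frac{47}{140}-O(\theta)=\frac13+\frac1{420}-O(\theta).
$$

These bounds are incompatible once $\theta$ is smaller than a constant depending only on the stated parameters. Hence no eigenvalue has $\kappa\ge0$. ∎

## V. Number of coexisting death states in different networks

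Applying Theorem 3 with a single cell gives the main count.

**Corollary 1.** *On every connected weighted network with $N\ge4$, for any $\alpha\neq0$ and all sufficiently large $\varepsilon$, system (1) has at least*

$$
\mathcal N(N)=2\sum_{1\le n\le2N/7}\binom Nn
$$

*coexisting stable OD states.*

For example, $\mathcal N(4)=8$ and $\mathcal N(7)=56$. By Stirling's formula,

$$
\mathcal N(N)^{1/N}\to\frac7{2^{2/7}\,5^{5/7}}=1.8189\ldots\tag{19}
$$

Each state has an open basin of attraction. Thus synchronization fails on an open set of initial conditions for every sufficiently large coupling.

The threshold in Corollary 1 depends on the network. For two large classes of networks, it can be chosen independently of $N$.

**Corollary 2.** *There is an absolute constant $N_0$ such that system (1) has at least $1.81^N$ stable OD states for all $N\ge N_0$ and all $\varepsilon\ge\varepsilon_0$ in each of the following cases.*

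1. *The network is any connected unweighted graph of maximum degree at most $\Delta$, and $\varepsilon_0=\varepsilon_0(a,b,c,\alpha,\Delta)$.*
2. *The coupling is mean-field, $A_{ij}=1/N$ for $i\ne j$, and $\varepsilon_0=\varepsilon_0(a,b,c,\alpha)$.*

*Proof.* By Stirling's formula, we can choose $N_0\ge28$ such that $\binom n{\lfloor2n/7\rfloor}\ge1.81^n$ for all $n\ge N_0$.

In case 1, choose a rooted spanning tree. Repeatedly remove the subtree of a deepest node whose subtree has at least $N_0$ nodes. Each removed subtree has at most $1+\Delta(N_0-1)$ nodes. Attach any final remainder, which has fewer than $N_0$ nodes, to the last subtree removed. This produces connected cells with sizes between $N_0$ and $m=(\Delta+1)N_0$.

There are finitely many connected graphs with at most $m$ nodes. Condition 1 of Theorem 3 therefore holds with $\lambda$ depending only on $\Delta$. In each cell of size $n$, assign the negative sign to exactly $\lfloor2n/7\rfloor$ nodes. This can be done in at least $1.81^N$ ways in total.

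It remains to check (H). Let $\ell_i$ be the distance from node $i$ to the nearest node of opposite sign. Each cell contains both signs, so $1\le\ell_i\le m-1$. Put

$$
\tau_i=\sum_{l=1}^{\ell_i}\Delta^{m-l}.
$$

In $(L_\sigma\tau)_i$, a neighbor on a shortest path to the opposite sign contributes $\Delta^{m-\ell_i}$. Every other neighbor contributes at least $-\Delta^{m-\ell_i-1}$. Hence

$$
(L_\sigma\tau)_i\ge\Delta^{m-\ell_i}-(\Delta-1)\Delta^{m-\ell_i-1}\ge1 .
$$

So (H) holds with $T=m\Delta^m$, and Theorem 3 applies.

In case 2, use one cell and assign the negative sign to $\lfloor2N/7\rfloor\ge N/4$ nodes. The hypotheses hold with $\Delta=\lambda=1$ and $\tau_i=T=4$. ∎

Complete graphs show that little room remains in the constant $2/7$.

**Proposition 3.** *On a complete graph with equal weights, let one sign occupy a fraction $p=n/N\le1/2$ of the nodes. Put $\beta=((1-p)/p)^{1/3}$. Then*

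$$
\Gamma_\sigma=\frac{3(\beta^4-1)^2}{\beta(1+\beta^3)^2}.\tag{20}
$$

*There is a critical fraction $p_c\in(0.2889,0.2895)$ such that, at sufficiently strong coupling, $E_\sigma$ is stable if $p<p_c$ and unstable if $p>p_c$.*

*Proof.* Multiplying all weights by a constant does not change $\Gamma_\sigma$, so we take unit weights. By uniqueness, $|u_i^\sigma|$ has one value $U_1$ on the majority nodes and one value $U_2$ on the minority nodes. Equation (7) reads

$$
n(U_1+U_2)=U_1^{-3},\qquad (N-n)(U_1+U_2)=U_2^{-3}.
$$

Thus $U_1/U_2=\beta$, and the two values of $q^\sigma$ are

$$
q_1=n(1+1/\beta),\qquad q_2=(N-n)(1+\beta).
$$

Since $L^+=N^{-1}(I-\mathbf 1\mathbf 1^{\mathsf T}/N)$, we have

$$
(q^\sigma)^{\mathsf T}L^+q^\sigma=p(1-p)(q_2-q_1)^2,\qquad
\sum_iq^\sigma_i=n(N-n)\frac{(1+\beta)^2}\beta .
$$

Using $q_2-q_1=n(1+\beta)(\beta^4-1)/\beta$ and $p=1/(1+\beta^3)$ gives Eq. (20).

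For $\beta>1$, the logarithmic derivative of this expression is

$$
\frac{8\beta^3}{\beta^4-1}-\frac1\beta-\frac{6\beta^2}{1+\beta^3}>\frac{8-1-6}{\beta}>0 .
$$

At $\beta=1.349$, the numerator and denominator of Eq. (20) are $16.03\ldots$ and $16.10\ldots$. At $\beta=1.35$, they are $16.168\ldots$ and $16.165\ldots$. Hence $\Gamma_\sigma=1$ at a unique $\beta_c\in(1.349,1.35)$. Theorem 2 completes the proof, with $p_c=1/(1+\beta_c^3)$. ∎

Three consequences follow.

1. The fraction $2/7$ in Theorem 3 cannot be replaced by any number greater than $p_c$. It is within $0.004$ of the best possible universal value.

2. On complete graphs at strong coupling, the number of stable $E_\sigma$ is at most $2\sum_{n\le0.29N}\binom Nn\le2(1.83)^N$, by the binomial entropy bound. By Proposition 2, this counts all stable fixed points with positive $z_i$ outside a fixed bounded region. For such states, the universal growth rate (19) is within one percent of optimal.

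3. On the triangle $p=1/3>p_c$, and for a pair $\Gamma_\sigma=0$. In both cases every $E_\sigma$ is eventually unstable, so $N\ge4$ is necessary for this family to be stable on all connected networks. The result for a pair is consistent with the bounded OD windows of Ref. [13].

Table I collects the counts.

**Table I.** Stable fixed points of system (1) with all $z_i>0$ at strong coupling.

| Network | $\alpha$ | Number of stable states | Coupling threshold |
|---|---|---|---|
| Any connected network | $0$ | none | $1/(a\lambda_{\max}(L))$ |
| Any connected network, $N\ge4$ | $\ne0$ | at least $\mathcal N(N)$ | depends on the network |
| Unweighted, degree at most $\Delta$, $N\ge N_0$ | $\ne0$ | at least $1.81^N$ | independent of $N$ |
| Mean-field, $N\ge N_0$ | $\ne0$ | at least $1.81^N$ | independent of $N$ |

## VI. Conclusions

We have shown that nonisochronicity changes the strong-coupling steady states of Rössler networks qualitatively. Without it, no fixed point with positive $z_i$ is stable. With any nonzero amount, a connected network acquires $2^N-2$ large-amplitude fixed points. Apart from the borderline case $\Gamma_\sigma=1$, their stability is decided by the parameter-free quantity (14).

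A minority fraction of at most $2/7$ guarantees stability on every topology. This yields more than $1.81^N$ coexisting OD states in large networks, on an unbounded interval of coupling strengths. For bounded-degree and mean-field networks, that interval can be chosen independently of the network size. The results apply in particular at the parameter values of Ref. [13].

Several questions remain. We have not computed practical values of $\varepsilon_0$ or estimated the sizes of the basins of attraction. We have also not classified the fixed points that remain bounded as $\varepsilon\to\infty$. The best universal minority fraction lies between $2/7$ and $p_c$, and its exact value is open. It would also be of interest to determine whether the patterns with $\Gamma_\sigma<1$ give rise to stable inhomogeneous oscillations like those observed for two oscillators.

**Data availability.** No data were generated in this study.
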